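\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Zpx}{\Z_p^\times}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
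\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[The growth of $\mu$-invariants at Eisenstein points]{The growth of $\mu$-invariants at Eisenstein points of weight zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\equiv 1\pmod p$ be prime. At tame level $N$, a cuspidal Hida family crosses the Eisenstein family in weight zero, and $\mu$-invariants tend to infinity there. We find their exact rate of growth on every even branch, with no hypothesis on the Hecke algebra. This proves the conjectures of Pollack and Wake after localization at the crossing points. The main step expresses a value of the cuspidally normalized $p$-adic $L$-function as a product of two linear forms in $p$-adic logarithms.
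\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unbounded $\mu$-invariants}
Bella\"iche and Pollack \cite{BP} discovered that $\mu$-invariants can be unbounded in a cuspidal Hida family that meets an Eisenstein family at a zero of a $p$-adic $\zeta$-function. Pollack and Wake \cite{PW} found the same behavior when the families meet at a zero of an Euler factor, as in Mazur's work \cite{Maz}. We work in their setting throughout. Thus $p\ge5$ and $N\equiv1\pmod p$ are primes, and $k_0$ is even with $0<k_0<p-1$. We write $\bT$ for the component of the Hida Hecke algebra of tame level $\Gamma_0(N)$ with residual representation $1\oplus\omega^{k_0-1}$ and $w_N=-1$. Its cuspidal quotient is $\bT^0$ and its Eisenstein ideal is $I$. All $\mu$-invariants are measured by the valuation $v$ with $v(p)=1$.

Suppose for the moment that $p\nmid B_{k_0}$ and that $\bT^0$ has rank one over the Iwasawa algebra $\Lambda$. The family then has a single cuspform $f_k$ in each weight $k\equiv k_0\pmod{p-1}$. Let $\log_N:\F_N^\times\to\F_p$ be a nonzero homomorphism, and let $\bar\zeta\in\F_N^\times$ have order $p$. The main theorem of \cite{PW} says that if
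\begin{equation}\label{eq:hyp}
\log_N(p)\neq0\qquad\text{and}\qquad\sum_{a=1}^{p-1}a^{k_0-2}\log_N(1-\bar\zeta^a)\neq0,
\end{equation}
then the $\omega^0$-branch of the $p$-adic $L$-function of $f_k$ has $\mu$-invariant $v(N-1)+v(k)$. Without \eqref{eq:hyp}, and on the other even branches, they obtain this number as a lower bound and conjecture that it is the true value.

The difficulty lies in upper bounds. Even the order of growth as $k\to0$ depends on the non-vanishing of a $p$-adic $L$-function in weight zero. That weight is not classical, so non-vanishing theorems for complex $L$-values, such as Rohrlich's \cite{Roh}, do not apply. We prove the required non-vanishing in all cases. In rank one the result is the following.

\begin{thm}\label{thm:rank1}
Suppose that $p\nmid B_{k_0}$ and that $\bT^0$ has rank one over $\Lambda$. For every even $j$ there are integers $\mu_j,\lambda_j\ge0$ such that
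\[
\mu(f_k,\omega^j)=v(N-1)+v(k)+\mu_j\qquad\text{and}\qquad\lambda(f_k,\omega^j)=\lambda_j
\]
whenever $v(k)\ge\mu_j$.
\end{thm}

\subsection{Arbitrary Hecke algebras}\label{ss:general}
We now drop both assumptions. The constant term of the Eisenstein family is $\zeta_{p,k_0}\cdot(1-\dia N^{1/2})$, where $\zeta_{p,k_0}$ is a branch of the $p$-adic $\zeta$-function and $\dia a\in\Lambda$ specializes to $a^k$ in weight $k$. Put $\nu=v(N-1)$. The zeros of the Euler factor are the $p^{\nu-1}$ characters $\theta$ of $(\Z/p^\nu\Z)^\times$ that are congruent to $\omega^{k_0}$. Each of them gives a point $x_\theta:\bT^0\to\Qbar_p$, with
\begin{equation}\label{eq:xtheta}
\dia a\mapsto\theta(a),\qquad T_\ell\mapsto1+\theta(\ell)\ell^{-1},\qquad U_p\mapsto1 .
\end{equation}
We call these the \emph{Eisenstein points of weight zero}. If $p\nmid B_{k_0}$, they are the only points where the two families meet in characteristic zero.

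The two-variable $p$-adic $L$-symbol $\cL$ is a measure on $\Zpx$ with values in a $\bT^0$-module $M^0$ of cuspidal modular symbols. Pollack and Wake make two conjectures \cite[\S5.6]{PW}, one when $\bT$ is Gorenstein and one when $\bT^0$ is. Each says that, for even $j$, the coefficients of the branch $\cL(\omega^j)\in M^0\lb u\rb$ generate $M^0$. Part (1) of our main theorem is this statement localized at $x_\theta$. The invariants in part (2), like those above, refer to the modular normalization recalled in \S\ref{ss:norm}.

\begin{thm}\label{thm:main}
Let $x_\theta$ be an Eisenstein point of weight zero, let $\p$ be its kernel, and let $j$ be even.
\begin{enumerate}
\item The ring $\bT^0_\p$ is a discrete valuation ring, the module $M^0_\p$ is free of rank one over it, and the coefficients of $\cL(\omega^j)$ generate $M^0_\p$.
\item Let $e$ be the ramification index of $\bT^0_\p$ over $\Lambda$. There are constants $c_j\in\Q$ and $\lambda_j\in\Z$ such that, for every point $x\ne x_\theta$ close enough to $x_\theta$,
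\[
\mu(x,\omega^j)=\tfrac1e\,v\big(x(\dia N)-1\big)+c_j\qquad\text{and}\qquad\lambda(x,\omega^j)=\lambda_j .
\]
\item For $x$ close enough to $x_\theta$, the Galois representation of $x$ has a stable lattice whose cyclotomic Selmer group on the $\omega^j$-branch is cotorsion, with a $\mu$-invariant that does not depend on $x$.
\end{enumerate}
\end{thm}

Take $\theta=\omega^{k_0}$. Exactly $e$ cuspforms of weight $k$ approach $x_\theta$ as $k\to0$, and on every even branch the sum of their $\mu$-invariants is eventually $v(k)$ plus a constant (Corollary \ref{cor:weights}). The first case with $p=5$ in which \eqref{eq:hyp} fails is $N=31$, since $5^3\equiv1\pmod{31}$. Theorem \ref{thm:main} applies to it as to every other level.

\subsection{The value at an Eisenstein point}
Theorem \ref{thm:main} rests on an exact formula. Let $\chi$ be an odd character of $(\Z/p^\nu\Z)^\times$. Twisting the system of cyclotomic units gives a cohomology class with coefficients in $\chi$. Let $R(\chi)$ be its value on a Frobenius element at $N$.

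\begin{thm}\label{thm:formula}
There is a functional $\phi:M^0\to\Qbar_p$, with Hecke eigenvalues $x_\theta$, such that for all odd characters $\chi_1,\chi_2$ of $(\Z/p^\nu\Z)^\times$ with $\chi_1\chi_2=\theta$,
\[
\phi\Big(\int_{\Zpx}\chi_1(a)a^{-1}\,d\cL(a)\Big)=\pm N^2\,R(\chi_1)\,R(\chi_2)\neq0 .
\]
If $p\nmid B_{k_0}$, then the values of $\phi$ are integral.
\end{thm}

Up to a nonzero factor, $R(\chi)$ is the linear form $\sum_\sigma\chi(\sigma)^{-1}\log_p(\sigma\pi)$, where $\pi$ generates a power of a prime of $\Q(\mu_{p^\nu})$ above $N$. It is nonzero by the Baker--Brumer theorem.

The formula also accounts for the hypotheses in \cite{PW}. The two quantities in \eqref{eq:hyp} are, up to units, the reductions modulo $p$ of $R(\omega)$ and $R(\omega^{k_0-1})$. These reductions can vanish, but the numbers themselves cannot. In Theorem \ref{thm:rank1} we obtain the explicit bound
\begin{equation}\label{eq:bound}
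\mu_j\le v\big(R(\omega^{j+1})\big)+v\big(R(\omega^{k_0-j-1})\big).
\end{equation}

\subsection{Earlier work}
The functional $\phi$ is a variant of the map of Busuioc \cite{Bus} and Sharifi \cite{Sha11}, which sends Manin symbols to cup products of cyclotomic units. That map was shown to be Eisenstein by Fukaya and Kato \cite{FK} and by Sharifi and Venkatesh \cite{SV}, and we use the method of the latter. Lecouturier and Wang \cite{LW} relate it to Mazur's Eisenstein ideal in weight two.

The $\Lambda$-adic form of Sharifi's map detects zeros of the $p$-adic $\zeta$-function. To detect zeros of the Euler factor, we specialize the cocycle of \cite{SV} along the whole group scheme $\mu_N$. Its fiber in characteristic $N$ is a single point, so the resulting classes are trivialized at $N$. The corresponding relative cohomology group is a line in weight zero.

The use of the Baker--Brumer theorem at a trivial zero goes back to Ferrero and Greenberg \cite{FG}. Our proof that $\bT^0_\p$ is regular follows the method of Bella\"iche and Chenevier \cite{BC}; see \cite{Maj} for critical Eisenstein points of weight two and \cite{BDP} for weight one. Selmer groups of non-split reducible representations are studied in \cite{Tri,Sha07}, and the comparison of congruent Selmer groups comes from \cite{GV}.

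\subsection{Further questions}
We do not prove that $\mu_j=0$. That is the full conjecture of \cite{PW}, and it is a form of Greenberg's $\mu=0$ conjecture \cite[Conjecture 1.11]{Gre}. Our results give it up to a bounded error near the points $x_\theta$. For a fixed elliptic curve, Geng and Zhai \cite{GZ} have recently proved Greenberg's conjecture at all sufficiently large primes, where the residual representation is irreducible. Lin and Yin \cite{LY} have announced it for elliptic curves with a rational $p$-isogeny. We use neither result.

Our method says nothing about the crossings at zeros of $\zeta_{p,k_0}$. It also leaves open whether a branch of $\cL$ can vanish identically at some other non-classical point.

\subsection{Structure of paper}
Section \ref{sec:symbols} fixes notation for $\cL$ and its two normalizations. Section \ref{sec:units} contains the input from transcendence theory and the classes relative to $N$. In Section \ref{sec:value} we construct $\phi$ and evaluate it on $\cL$, and in Section \ref{sec:hecke} we determine the local ring at $x_\theta$. The results on Iwasawa invariants are deduced in Section \ref{sec:results}. Appendix \ref{app} constructs the Eisenstein cocycle over $\Z[1/p]$ in the form that we need.

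\section{Two-variable $p$-adic $L$-symbols}\label{sec:symbols}

\subsection{Setup}
For $r\ge1$, let $\Gamma_r=\Gamma_0(N)\cap\Gamma_1(p^r)$ and let $X_r$ be its compact modular curve. Let $\cC_r\subset\bP^1(\Q)$ be the set of reduced fractions whose denominator is divisible by $p^r$, including $\infty$. Let $\tilde H_r$ be the first homology of $X_r$ relative to the image of $\cC_r$, with $\Z_p$-coefficients.

We write $[d]$ for the action of a matrix in $\Gamma_0(Np^r)$ with lower right entry $d$ modulo $p^r$, and we put $\dia d=d^2[d]$ for $d\in\Zpx$. The Hecke operators act on paths by
\[
U_p=\sum_{i=0}^{p-1}\sm1i0p,\qquad T_\ell=\sum_{i=0}^{\ell-1}\sm1i0\ell+[\ell]\sm\ell001\quad(\ell\nmid Np).
\]
Signs refer to the involution $\sm{-1}001$. Let $H$ be the localization of $\varprojlim_rH_1(X_r,\Z_p)^{+,\ord}$ at the maximal ideal generated by $p$, $U_p-1$, the $T_\ell-1-\ell^{k_0-1}$ and the $\dia d-\omega^{k_0}(d)$. It is a finite free $\Lambda$-module. Let $\h\subset\End_\Lambda(H)$ be the $\Lambda$-algebra generated by $U_p$ and the $T_\ell$. The module $M^0$ is the summand of $H$ on which $w_N=-1$.

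The $L$-symbol is the $H$-valued measure $\cL$ on $\Zpx$ for which $\cL(a+p^r\Z_p)$ has image
\begin{equation}\label{eq:L}
U_p^{-r}\{\infty,a/p^r\}
\end{equation}
in the corresponding component of $\tilde H_r$; see \cite[\S3]{PW}. We use the same letter for its projection to $M^0$. The branch $\cL(\omega^j)$ is the power series whose value at $u=\kappa(1+p)-1$ is $\int\kappa\,d\cL$, for all characters $\kappa$ congruent to $\omega^j$.

Let $M\supset M^0$ be defined like $M^0$, using homology relative to all cusps. We use the following results of \cite[\S2 and \S\S5.1--5.3]{PW}.
\begin{itemize}
\item[(PW1)] The algebras $\bT$ and $\bT^0$ are finite and free over $\Lambda$. The map $I\to\bT^0$ is injective, and $\bT^0/I=\Lambda/(\zeta_{p,k_0}(1-\dia N^{1/2}))$.
\item[(PW2)] There are isomorphisms $M\cong\Hom_\Lambda(\bT,\Lambda)$ and $M^0\cong\Hom_\Lambda(\bT^0,\Lambda)$. The quotient $M/M^0$ is free over $\bT/I=\Lambda$ on the class of $\{0,\infty\}$.
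\item[(PW3)] If $t$ generates $I$, then $M$ is free over $\bT$ on $\{0,\infty\}$, and $M^0$ is free over $\bT^0$ on $t\{0,\infty\}$.
\end{itemize}

\subsection{Normalizations}\label{ss:norm}
A \emph{point} is a continuous homomorphism $x:\bT^0\to\Qbar_p$. A statement holds for $x$ \emph{close to} $x_0$ if, for some $m$, it holds whenever $x\equiv x_0\pmod{p^m}$. For a nonzero bounded power series over a finite extension of $\Q_p$, the $\mu$-invariant is the least valuation of a coefficient. The $\lambda$-invariant is the first index at which this valuation occurs.

Suppose that the functionals $M^0\to\Qbar_p$ with eigenvalues $x$ form a line. Let $\varphi_x$ be one of them, scaled so that $\min v(\varphi_x(M^0))=0$. The \emph{cuspidal normalization} of the $p$-adic $L$-function of $x$ is $\varphi_x(\cL(\omega^j))$. We denote its invariants by $\mu^\cusp(x,\omega^j)$ and $\lambda(x,\omega^j)$.

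If $x(I)\ne0$, then $\varphi_x$ extends uniquely to an eigenfunctional on $M$. The \emph{modular normalization} is obtained by scaling with respect to $M$ instead, so its $\mu$-invariant is
\begin{equation}\label{eq:modcusp}
\mu(x,\omega^j)=\mu^\cusp(x,\omega^j)-\min\big(0,v(\varphi_x\{0,\infty\})\big).
\end{equation}
Under the Gorenstein hypotheses of \cite{PW}, these are the specializations of the two functions defined there, up to units.

\begin{lem}\label{lem:cont}
Let $x_0$ be a point with kernel $\p$, and suppose that $M^0_\p$ is free of rank one over $\bT^0_\p$. Then $\varphi_x$ is defined for $x$ close to $x_0$. If $y\in M^0\lb u\rb$ and $\varphi_{x_0}(y)\neq0$, then $\varphi_x(y)$ and $\varphi_{x_0}(y)$ have the same $\mu$- and $\lambda$-invariants for $x$ close to $x_0$.
\end{lem}

\begin{proof}
Choose a $\bT^0$-linear map $\Phi:M^0\to\bT^0$ that is an isomorphism at $\p$. Its kernel and cokernel are killed by an element outside $\p$. So for $x$ close to $x_0$, the functional $x\circ\Phi$ spans the eigenfunctionals.

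Choose $m$ larger than both $\min v(x_0\Phi(M^0))$ and $\mu(x_0\Phi(y))$. If $x\equiv x_0\pmod{p^m}$, then replacing $x_0$ by $x$ changes neither of these numbers, nor the $\lambda$-invariant.
\end{proof}

\section{Cyclotomic units}\label{sec:units}

Fix a compatible system of primitive $p^r$-th roots of unity $\zeta_r$, and write $\sigma_a(\zeta_r)=\zeta_r^a$. Let $F=\Q(\zeta_\nu)$ and $\Delta=\Gal(F/\Q)=(\Z/p^\nu\Z)^\times$. The prime $N$ splits completely in $F$. Let $E=\Q_p(\zeta_\nu)$, with ring of integers $\sO$. Characters of $\Zpx$ are viewed as Galois characters through the cyclotomic character $\cyc$. We fix a prime of $\Qbar$ above $N$ and an arithmetic Frobenius element $\Fr$ at it.

Put $S=\Spec\Z[1/p]$ and $S_r=\Spec\Z[1/p,\zeta_r]$. Cohomology is \'etale cohomology. With finite $p$-power torsion coefficients, all the groups that we meet are finite. Cohomology with profinite coefficients is their inverse limit, and we invert $p$ to obtain $E$-coefficients. For local systems on $S$ or $S[1/N]$, this is Galois cohomology with restricted ramification.

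\subsection{Linear forms in logarithms}
The Baker--Brumer theorem \cite{Bru} states that the $p$-adic logarithms of multiplicatively independent algebraic $p$-adic units are linearly independent over $\Qbar$. For a character $\psi$ of $\Delta$, put
\[
\log_\psi(\alpha)=\sum_{\sigma\in\Delta}\psi(\sigma)^{-1}\log_p(\sigma\alpha).
\]
It follows that $\log_\psi(\alpha)\ne0$ whenever $\alpha\in\sO_F[1/N]^\times$ has nonzero $\psi$-component in $\sO_F[1/N]^\times\otimes\Qbar$.

Let $\pi\in\sO_F$ generate the $h$-th power of the chosen prime above $N$, where $h$ is the class number of $F$. The conjugates of $\pi$ are multiplicatively independent, so $\log_\psi(\pi)\neq0$ for all $\psi$.

\begin{lem}\label{lem:baker}
Let $\psi$ be a nontrivial character of $\Delta$, and consider the localization map
\[
\mathrm{loc}_p:H^1(S[1/N],E(\psi)(1))\to H^1(\Q_p,E(\psi)(1)).
\]
\begin{enumerate}
\item If $\psi$ is even, then $H^1(S,E(\psi))=H^2(S,E(\psi))=0$. The kernel of $\mathrm{loc}_p$ has dimension at most one, and its nonzero elements are ramified at $N$.
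\item If $\psi$ is odd, then every nonzero class in $H^1(S[1/N],E(\psi))$ is nonzero on $\Fr$, and $\mathrm{loc}_p$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
A class in $H^1(S[1/N],E(\psi))$ is a $\psi$-equivariant homomorphism $G_F\to E$, and is automatically unramified at $N$. By class field theory it is determined by its restriction to the local units at the unique prime above $p$. This restriction has the form $\beta\log_\psi$ with $\beta\in E$, and it kills the global units.

If $\psi$ is even, some global unit has nonzero $\psi$-component, so $\beta=0$. The vanishing of $H^2$ then follows from the Euler characteristic formula. If $\psi$ is odd, the reciprocity law gives the value $\pm\beta\log_\psi(\pi)/h$ on $\Fr$.

Since $\psi\ne1$, Kummer theory identifies the source of $\mathrm{loc}_p$ with the $\psi^{-1}$-eigenspace of $\sO_F[1/N]^\times\otimes E$. For odd $\psi$, this space is spanned by the component of $\pi$. For even $\psi$, it is spanned by the components of $\pi$ and of a unit, and the second spans the classes unramified at $N$. Each of these vectors has nonzero logarithm, hence nonzero localization.
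\end{proof}

\subsection{The numbers $R(\chi)$}
Let $\cR$ be a finite $\Z/p^r\Z$-algebra and let $\chi:(\Z/p^r\Z)^\times\to\cR^\times$ be a character. Sending $(\zeta_r)_r^{\otimes n}$ to $1$ defines a map of sheaves $\iota_\chi:\Z_p(n)\to\cR(\chi)$ on $S_r$. Let
\[
\cor_\chi:H^i(S_r,\Z_p(n))\to H^i(S,\cR(\chi))
\]
be its composite with corestriction. Since $\sigma_a$ multiplies $\iota_\chi$ by $a^{-n}\chi(a)$, we have
\begin{equation}\label{eq:cor}
\cor_\chi(\sigma_ay)=a^n\chi(a)^{-1}\cor_\chi(y),\qquad
\res\cor_\chi(y)=\sum_aa^{-n}\chi(a)\,\iota_\chi(\sigma_ay).
\end{equation}

Put $\eps(y)=(1-y)(1-y^{-1})$, and identify units with their Kummer classes. The elements $\eps(\zeta_r)$ are norm-compatible, so
\[
z(\chi)=\cor_\chi(\eps(\zeta_r))\in H^1(S,\cR(\chi))
\]
does not change when $r$ increases. By passing to the limit, $z(\chi)$ is defined for characters of $\Zpx$ with values in $\sO$ or in $\sO\lb\Zpx\rb$. If $\chi$ is a character of $\Delta$, then $\chi(\Fr)=1$, and we may define
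\[
R(\chi)=z(\chi)(\Fr)\in\sO .
\]

\begin{prop}\label{prop:R}
If $\chi$ is an odd character of $\Delta$, then $R(\chi)\neq0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:baker}(2), it suffices to show that $z(\chi)$ is not torsion. Let $\mathcal U=\sO\otimes\varprojlim_rH^1(S_r,\Z_p(1))$. The kernel of $\chi$ on $\sO\lb\Zpx\rb$ is generated by a non-zero-divisor. By Shapiro's lemma and the long exact sequence for this generator, the largest quotient of $\mathcal U$ on which $\sigma_a$ acts by $a\chi(a)^{-1}$ embeds in $H^1(S,\sO(\chi))$. The system $(\eps(\zeta_r))_r$ maps to $z(\chi)$.

Choose an integer $b>1$ prime to $p$. The operator $\sigma_b-1$ carries norm-compatible systems of $p$-units to systems of local units. Such a system has a Coleman power series $f$ \cite{Col}, and $(1+T)f'/f$ is the Amice transform of a measure on $\Z_p$. Integrating $\chi^{-1}$ against this measure gives a functional on the above quotient of $\mathcal U$.

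For the system $(1-\zeta_r)_r$, the power series is $((1+T)^b-1)/T$. The integral is $\pm(1-b\chi(b)^{-1})B_{1,\chi^{-1}}$, by the usual construction of the Kubota--Leopoldt measure. This is nonzero because $\chi$ is odd. The system $(\eps(\zeta_r))_r$ gives twice this value.
\end{proof}

\begin{rem}
For odd $i$, computing $z(\omega^i)$ modulo $p$ at level $r=1$ shows that the reduction of $R(\omega^i)$ is a unit times $\sum_aa^{i-1}\log_N(1-\bar\zeta^a)$. For $i=1$ and $i=k_0-1$, these are the quantities in \eqref{eq:hyp}.
\end{rem}

\subsection{Cohomology relative to $N$}
Let $\jmath$ denote the inclusion of the complement of the fiber at $N$. For a local system $V$, put $H^i(S,N;V)=H^i(S,\jmath_!\jmath^*V)$, and likewise for $S_r$. There is an exact sequence
\begin{equation}\label{eq:rel}
H^{i-1}(S,V)\to H^{i-1}(\F_N,V)\xrightarrow{\ \partial\ }H^i(S,N;V)\to H^i(S,V).
\end{equation}
Relative classes can be multiplied by ordinary ones, and $\partial(m)\cup z=\pm\partial(m\cup z|_{\F_N})$. The maps $\cor_\chi$ and the formulas \eqref{eq:cor} apply to relative groups as well.

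A class in $H^1(S,N;V)$ is a torsor trivialized over $\F_N$. It is therefore represented by a pair $(c,m)$, where $c$ is a cocycle, $m\in V$, and $c(\Fr)=(\Fr-1)m$. In these terms $\partial(m)=\pm(0,m)$.

Our relative classes come from the ring
\[
A_r=\Z[1/p,\zeta_r][Y]/(Y^N-1).
\]
Let $f:\Spec A_r\to S_r$ be the structure map, and let $s$ be the section $Y=1$. The geometric fibers of $f$ in characteristic $N$ have one point. Hence the endomorphism $1-f^*s^*$ of $f_*\Z_p(n)$ vanishes on the stalks at $N$, and factors through $\jmath_!\jmath^*f_*\Z_p(n)$. Away from $N$ the map $f$ is finite \'etale. Composing with its trace gives
\[
\tau:H^i(A_r,\Z_p(n))\to H^i(S_r,N;\Z_p(n)).
\]
By construction, $\tau$ is invariant under the automorphisms $Y\mapsto Y^a$, commutes with the $\sigma_a$, and satisfies $\tau(y\cup f^*y')=\tau(y)\cup y'$.

The image of $\tau(\eps(\zeta_rY))$ in $H^1(S_r,\Z_p(1))$ is the class of
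\begin{equation}\label{eq:norm}
\eps(\zeta_r^N)/\eps(\zeta_r)^N .
\end{equation}
The relative group injects into this one, since $H^0(\F,\Z_p(1))=0$ for a finite field $\F$. So the classes $\tau(\eps(\zeta_rY))$ are norm-compatible. Applying $\cor_\chi$ to them defines $\tilde z(\chi)\in H^1(S,N;\cR(\chi))$.

\begin{lem}\label{lem:ztilde}
If $\chi$ is a character of $\Delta$, then $\tilde z(\chi)=\pm N\,\partial(R(\chi))$.
\end{lem}

\begin{proof}
Let $\boldsymbol\chi$ be the tautological character with values in $\sO\lb\Zpx\rb$, and let $c$ be a cocycle representing $z(\boldsymbol\chi)$. By \eqref{eq:norm} and \eqref{eq:cor}, the class $\tilde z(\boldsymbol\chi)$ lifts $N(\boldsymbol\chi(N)^{-1}-1)z(\boldsymbol\chi)$. The element $\boldsymbol\chi(N)-1$ is not a zero divisor, so \eqref{eq:rel} shows that there is only one lift. Therefore
\[
\tilde z(\boldsymbol\chi)=-N\boldsymbol\chi(N)^{-1}\big((\boldsymbol\chi(N)-1)c,\ c(\Fr)\big).
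\]
Specializing at $\chi$ gives $-N\cdot(0,R(\chi))$.
\end{proof}

\begin{lem}\label{lem:line}
The map $\partial$ identifies $H^2(S,N;E(\theta))$ with $H^1(\F_N,E)=E$. If $p\nmid B_{k_0}$, it identifies $H^2(S,N;\sO(\theta))$ with $\sO$.
\end{lem}

\begin{proof}
Here $H^1(\F_N,E)$ is identified with $E$ by evaluation on $\Fr$. The character $\theta$ is even and nontrivial, so the first claim follows from \eqref{eq:rel} and Lemma \ref{lem:baker}(1).

If $p\nmid B_{k_0}$, then Herbrand's theorem says that the $\omega^{1-k_0}$-part of the $p$-class group of $\Q(\zeta_1)$ vanishes. Kummer theory gives $H^1(S,\F_p(\omega^{k_0}))=0$, and $H^2$ vanishes by the Euler characteristic formula. Hence $H^1(S,\sO(\theta))=H^2(S,\sO(\theta))=0$.
\end{proof}

\section{The value at an Eisenstein point}\label{sec:value}

\subsection{Setup}
The element $\zeta=\zeta_rY$ generates a cyclic subgroup $\zeta^\Z\subset A_r^\times$ of order $Np^r$. If $y\in\zeta^\Z$ and $y^N\ne1$, then $1-y$ divides the unit $1-y^N$, so $\eps(y)$ is a unit. For units $y,y'$ we write $\{y,y'\}$ for the cup product of their Kummer classes. This pairing is alternating, as $p$ is odd.

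We identify the cusp $a/c$ with the line through the column vector $(a,c)$. Given a lattice $L\subset\Q^2$ and a cusp $\alpha$, let $\pm\lambda_\alpha$ be the generators of $L\cap\alpha$. Two cusps $\alpha,\beta$ are \emph{adjacent} for $L$ if $\lambda_\alpha,\lambda_\beta$ is a basis of $L$.

Consider a triple $(\delta,L,\eta)$, where $\delta\in\Div^0(\bP^1(\Q))$ and $\eta:L\to\zeta^\Z$ is a homomorphism. We call it \emph{admissible} if $\eta(\lambda_\alpha)^N\ne1$ for all $\alpha$ in the support of $\delta$. The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:Theta}
There are classes $\Theta(\delta,L,\eta)\in H^2(A_r,\Z_p(2))$ attached to admissible triples. They are additive in $\delta$, compatible with the automorphisms $\zeta\mapsto\zeta^a$ of $A_r$, and have the following properties.
\begin{enumerate}
\item If $\alpha,\beta$ are adjacent, then $\Theta((\beta)-(\alpha),L,\eta)=\{\eps(\eta(\lambda_\alpha)),\eps(\eta(\lambda_\beta))\}$.
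\item For $g\in\GL_2(\Q)$, we have $\Theta(g\delta,L,\eta)=\Theta(\delta,g^{-1}L,\eta\circ g)$.
\item For a prime $\ell\ne p$,
\[
\sum_{[L:L']=\ell}\Theta(\delta,L',\eta|_{L'})=\ell\,\Theta(\delta,L,\eta)+\Theta(\delta,L,\eta^\ell).
\]
\item If $L'\supset L$ has index $p$ and $\eta$ extends to $L'$, then $\Theta(\delta,L,\eta)$ is the sum of $\Theta(\delta,L',\eta')$ over the $p$ extensions $\eta'$.
\end{enumerate}
\end{prop}

\subsection{An Eisenstein modular symbol}
From now on we take
\[
L=\Z\oplus Np^r\Z,\qquad\eta(\lambda_1,\lambda_2)=\zeta^{\lambda_1}.
\]
A cusp $\alpha$ lies in $\cC_r$ exactly when the first coordinate of $\lambda_\alpha$ is prime to $p$. So for $\delta\in\Div^0(\cC_r)$ we may put
\[
\varpi_r(\delta)=\tau\,\Theta(\delta,L,\eta)\in H^2(S_r,N;\Z_p(2)).
\]

\begin{prop}\label{prop:varpi}
The map $\varpi_r$ induces a homomorphism on $\tilde H_r$. It is invariant under $\sm{-1}001$ and satisfies
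\[
\varpi_r\circ[d]=\sigma_d^{-1}\circ\varpi_r,\qquad
\varpi_r\circ T_\ell=\varpi_r\circ(1+\ell[\ell]),\qquad
\varpi_r\circ U_p=\varpi_r .
\]
For $a$ prime to $p$,
\begin{equation}\label{eq:path}
\varpi_r\{\infty,a/p^r\}=\tau(\eps(\zeta_rY))\cup\eps(\zeta_r^{Na}).
\end{equation}
\end{prop}

\begin{proof}
A matrix $\gamma\in\Gamma_0(Np^r)$ with upper left entry $a$ preserves $L$, and $\eta\circ\gamma=\eta^a$. By Proposition \ref{prop:Theta}(2) and the properties of $\tau$, we get $\varpi_r(\gamma\delta)=\sigma_a\varpi_r(\delta)$. This gives invariance under $\Gamma_r$ and the formula for $[d]$. The matrices $\sm{-1}001$ and $-1$ have the same effect on $(L,\eta)$, and $-1$ acts trivially on cusps. This gives the invariance under the involution.

The map $\Div^0(\cC_r)_{\Gamma_r}\otimes\Z_p\to\tilde H_r$ is surjective. Its kernel is generated by the divisors $\delta=(\gamma\alpha)-(\alpha)$ with $\gamma\in\Gamma_r$ parabolic, because $H_1(X_r,\Z)$ is the quotient of $\Gamma_r^{\mathrm{ab}}$ by the parabolic elements. The class of such a divisor does not depend on $\alpha\in\cC_r$. We must show that $\varpi_r(\delta)=0$.

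The matrix $\gamma$ is unipotent, so its upper left entry is $1$ modulo $Np^r$, and $\eta\circ\gamma=\eta$. Choose a basis $\lambda_0,\lambda$ of $L$ with $\gamma\lambda_0=\lambda_0$ and with the first coordinate of $\lambda$ prime to $p$. Take $\alpha$ to be the cusp of $\lambda$. After inverting $\gamma$ if necessary, $\gamma\lambda=\lambda+n\lambda_0$ with $n>0$. Put $y=\eta(\lambda)$ and $y_0=\eta(\lambda_0)$, so that $y_0^n=1$.

If $y_0^N\ne1$, we pass through the cusp of $\lambda_0$ and find
\[
\Theta(\delta,L,\eta)=\{\eps(y),\eps(y_0)\}+\{\eps(y_0),\eps(y)\}=0 .
\]
Otherwise $y_0$ is a power of $Y$. We pass through the cusps of the vectors $\lambda+i\lambda_0$ and find
\[
\Theta(\delta,L,\eta)=\sum_{i=0}^{n-1}\{\eps(yy_0^i),\eps(yy_0^{i+1})\}.
\]
If $y_0=1$, every term is zero. If $y_0\neq1$, then $yy_0^i$ runs $n/N$ times through the coset $yY^\Z$. The automorphism $Y\mapsto Y^{-1}$ preserves this coset and reverses the direction of travel, so it changes the sign of the sum. Since $\tau$ is invariant under this automorphism, it kills the sum. Thus $\varpi_r$ is defined on $\tilde H_r$.

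The $\ell+1$ matrices $g$ in $T_\ell$ may be chosen congruent to $\sm1*0\ell$ modulo $Np^r$. Then $\eta\circ g=\eta$ on $L$, and the lattices $\ell g^{-1}L$ are the sublattices of $L$ of index $\ell$. Apply Proposition \ref{prop:Theta}(2) to $g/\ell$, and then (3) to $\eta^{1/\ell}$. This gives
\[
\Theta(T_\ell\delta,L,\eta)=\sum_{[L:L']=\ell}\Theta(\delta,L',\eta^{1/\ell})=\ell\,\Theta(\delta,L,\eta^{1/\ell})+\Theta(\delta,L,\eta),
\]
which is the formula for $T_\ell$.

For $g=\sm1i0p$, the lattice $g^{-1}L=\Z\oplus Np^{r-1}\Z$ does not depend on $i$. The characters $\eta\circ g$ are the $p$ extensions of $\eta$ to it. So (2) and (4) give the formula for $U_p$.

Finally, the cusps $\infty$ and $a/p^r$ correspond to the basis $(1,0)$, $(Na,Np^r)$ of $L$. On it $\eta$ takes the values $\zeta_rY$ and $\zeta_r^{Na}$. This proves \eqref{eq:path}.
\end{proof}

\subsection{The formula}
We first prove Theorem \ref{thm:formula} with $H$ in place of $M^0$. Theorem \ref{thm:dvr} will show that the functional factors through $M^0$.

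\begin{thm}\label{thm:formulaH}
There is a functional $\phi:H\to E$ with the eigenvalues \eqref{eq:xtheta} such that
\[
\phi\Big(\int\chi_1(a)a^{-1}\,d\cL(a)\Big)=\pm N^2R(\chi_1)R(\chi_2)\ne0
\]
for all odd characters $\chi_1,\chi_2$ of $\Delta$ with $\chi_1\chi_2=\theta$. If $p\nmid B_{k_0}$, then $\phi(H)\subset\sO$.
\end{thm}

\begin{proof}
Fix $m\ge1$ and $r\ge\max(m,\nu)$, and consider
\[
\phi_m=\cor_\theta\circ\varpi_r:\tilde H_r\to H^2(S,N;(\sO/p^m)(\theta)).
\]
By Proposition \ref{prop:varpi} and \eqref{eq:cor}, the operator $[d]$ acts on $\phi_m$ by $d^{-2}\theta(d)$. So $\phi_m$ has sign $+$ and has the eigenvalues \eqref{eq:xtheta}. In particular it factors through the component of $\tilde H_r$ used in \eqref{eq:L}, and it induces a map on $H$.

Let $\kappa(a)=\chi_1(a)a^{-1}$. Modulo $p^m$ this depends only on $a$ modulo $p^r$, and $\kappa(N)=N^{-1}$. By \eqref{eq:cor},
\[
\sum_{a\in(\Z/p^r\Z)^\times}\kappa(a)\,\iota_{\chi_1}(\eps(\zeta_r^{Na}))=N\res z(\chi_1).
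\]
Combining this with \eqref{eq:L}, \eqref{eq:path} and the projection formula, we obtain
\begin{equation}\label{eq:cup}
\phi_m\Big(\int\kappa\,d\cL\Big)=N\,\tilde z(\chi_2)\cup z(\chi_1).
\end{equation}

For each $m$, consider the maps $H\to H^2(S,N;(\sO/p^m)(\theta))$ that have the eigenvalues \eqref{eq:xtheta} and satisfy \eqref{eq:cup} for all $\chi_1$. They form a nonempty set, which is finite because $H$ is finitely generated over $\Lambda$. These sets form an inverse system, so they have a nonempty limit. We obtain a map $\phi:H\to H^2(S,N;\sO(\theta))$ satisfying \eqref{eq:cup}, and we regard it as $E$-valued by Lemma \ref{lem:line}. By Lemma \ref{lem:ztilde},
\[
\tilde z(\chi_2)\cup z(\chi_1)=\pm N\,\partial\big(R(\chi_2)\,z(\chi_1)|_{\F_N}\big),
\]
which corresponds to $\pm NR(\chi_1)R(\chi_2)$. This is nonzero by Proposition \ref{prop:R}. The integrality statement also follows from Lemma \ref{lem:line}.
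\end{proof}

\section{The Hecke algebra at an Eisenstein point}\label{sec:hecke}

\subsection{Setup}
We recall some standard facts from \cite{Hid,Wil}. The algebra $\h$ is reduced, and it is finite and torsion-free over $\Lambda$. Its minimal primes correspond to primitive cuspidal families of tame level $1$ or $N$. Over its total ring of fractions there is a two-dimensional Galois representation $\rho$ with the following properties.
\begin{itemize}
\item It acts continuously on a finitely generated $\h$-lattice, is irreducible on each component, and is unramified outside $Np$.
\item The trace of a Frobenius element at $\ell\nmid Np$ is $T_\ell$, and $\det\rho=\dia\cyc\cyc^{-1}$.
\item Its restriction to $G_{\Q_p}$ has an unramified quotient of rank one, on which Frobenius acts by $U_p$.
\item On a component of level $1$, it is unramified at $N$. On a component of level $N$, the operator $w_N$ acts by a sign, and
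\begin{equation}\label{eq:steinberg}
\tr\rho(\Fr)=-w_N\dia N^{1/2}(1+N^{-1}).
\end{equation}
\end{itemize}
The last identity interpolates the formulas $\tr\rho(\Fr)=(1+N)a_N$ and $a_N=-w_NN^{k/2-1}$ for newforms of weight $k$.

Choose $\sigma_0$ in the inertia group at $p$ with $\omega^{k_0-1}(\sigma_0)\ne1$. Write $\rho=\sm abcd$ in a basis for which $\rho(\sigma_0)=\sm{\det\rho(\sigma_0)}001$. Then $c$ vanishes on $G_{\Q_p}$, and $d|_{G_{\Q_p}}$ is the unramified quotient. The formula
\begin{equation}\label{eq:d}
d(\sigma)=\frac{\tr\rho(\sigma\sigma_0)-\det\rho(\sigma_0)\tr\rho(\sigma)}{1-\det\rho(\sigma_0)}
\end{equation}
shows that $a$ and $d$ take values in $\h$. Let $B$ and $C$ be the finitely generated $\h$-modules spanned by the values of $b$ and $c$. Then $J=BC$ is the ideal of $\h$ generated by the elements $d(\sigma\sigma')-d(\sigma)d(\sigma')$.

\subsection{Regularity}
We write $\p$ for the kernel of $x_\theta$ in any of the rings $\Lambda$, $\h$, $\bT^0$ and $\bT$.

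\begin{thm}\label{thm:dvr}
We have $H_\p=M^0_\p$ and $\h_\p=\bT^0_\p$. This ring is a discrete valuation ring whose maximal ideal is generated by $I$, and $M^0_\p$ is free of rank one over it.
\end{thm}

\begin{proof}
By \eqref{eq:d}, we have $x_\theta\circ d=1$ and $x_\theta\circ a=\theta\cyc^{-1}$. In particular $J\subset\p$. View $E$ as an $\h$-module through $x_\theta$. Composing with $b$, or with $c/a$, turns linear maps into cocycles. These cocycles vanish at $\sigma_0$, and a coboundary that vanishes at $\sigma_0$ is zero. So there are injections
\begin{align*}
\Hom_\h(B,E)&\hookrightarrow H^1(S[1/N],E(\theta)(-1)),\\
\Hom_\h(C,E)&\hookrightarrow\ker\big(H^1(S[1/N],E(\theta^{-1})(1))\to H^1(\Q_p,E(\theta^{-1})(1))\big).
\end{align*}
The second target has dimension at most one, by Lemma \ref{lem:baker}(1).

The first target has dimension one. Indeed, $H^2(S[1/N],E(\theta^{-1})(2))$ vanishes by Tate's theorem \cite{Tat} and the finiteness of $K_2(\sO_F[1/Np])$. This representation is even, so its $H^1$ vanishes too, and it has no invariants locally at $p$ or $N$. Poitou--Tate duality gives $H^2(S[1/N],E(\theta)(-1))=0$, and the claim follows from the Euler characteristic formula. By Nakayama's lemma, $B_\p$ and $C_\p$ are cyclic. Hence $J_\p$ is principal.

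Next consider a component passing through $x_\theta$. The image of $C$ on it is nonzero, by irreducibility, and so admits a nonzero linear map to $E$. If the component had level $1$, the resulting class would be unramified at $N$, contrary to Lemma \ref{lem:baker}(1). So it has level $N$. Evaluating \eqref{eq:steinberg} at $x_\theta$ gives $1+N^{-1}=-w_N(1+N^{-1})$, so its sign is $-1$. Since $H$ is torsion-free over $\Lambda$, it follows that $H_\p=M^0_\p$ and $\h_\p=\bT^0_\p$. Moreover \eqref{eq:steinberg} holds in $\h_\p$ with $w_N=-1$.

Modulo $J$, the function $d$ is a character unramified outside $N$, so it has finite order. Its image in the local $\Q$-algebra $\h_\p/J_\p$ is residually trivial, and hence trivial. In this quotient we therefore have $\tr\rho=1+\dia\cyc\cyc^{-1}$ and $U_p=1$. Thus $\Lambda_\p\to\h_\p/J_\p$ is surjective. Comparing with \eqref{eq:steinberg} gives
\[
(1-\dia N^{1/2})(1-N^{-1}\dia N^{1/2})=0\quad\text{in }\h_\p/J_\p .
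\]
The second factor is a unit, and the first is a uniformizer of $\Lambda_\p$. So $\h_\p/J_\p$ is a field. The one-dimensional local ring $\h_\p$ has a principal maximal ideal, and is therefore a discrete valuation ring.

By \eqref{eq:d} we have $d\equiv1$ modulo $I$, so $J_\p\subset I\h_\p$, and $I$ generates the maximal ideal. Finally, (PW2) shows that $M^0_\p$ is torsion-free of rank one.
\end{proof}

\section{Iwasawa invariants}\label{sec:results}

\subsection{Analytic results}

\begin{proof}[Proof of Theorem \ref{thm:formula} and Theorem \ref{thm:main}(1)]
The functional $\phi$ of Theorem \ref{thm:formulaH} factors through $H_\p/\p H_\p=M^0_\p/\p M^0_\p$. This proves Theorem \ref{thm:formula}.

Given an even $j$, take $\chi_1=\omega^{j+1}$. The character $\chi_1(a)a^{-1}$ is congruent to $\omega^j$, so the power series $\phi(\cL(\omega^j))$ has a nonzero value. Hence some coefficient of $\cL(\omega^j)$ lies outside $\p M^0_\p$. By Theorem \ref{thm:dvr}, it generates $M^0_\p$.
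\end{proof}

We can now define $\mu_j$ and $\lambda_j$ to be the invariants of the nonzero power series $\varphi_{x_\theta}(\cL(\omega^j))$. If $p\nmid B_{k_0}$, then $\phi$ is an integral multiple of $\varphi_{x_\theta}$, and so
\begin{equation}\label{eq:bound2}
0\le\mu_j\le v\big(R(\omega^{j+1})\big)+v\big(R(\theta\omega^{-j-1})\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By Lemma \ref{lem:cont}, we have $\mu^\cusp(x,\omega^j)=\mu_j$ and $\lambda(x,\omega^j)=\lambda_j$ for $x$ close to $x_\theta$. It remains to compute the last term of \eqref{eq:modcusp}.

Choose $t\in I$ mapping to a uniformizer of $\bT^0_\p$. By (PW1), it generates $I_\p$. We claim that $t\{0,\infty\}$ generates $M^0_\p$. If not, then $t\{0,\infty\}=ty$ for some $y\in M^0_\p$. The element $\{0,\infty\}-y$ is killed by $I_\p$, so it splits the sequence
\[
0\to M^0_\p\to M_\p\to\bT_\p/I_\p\to0 .
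\]
But (PW2) gives $\End_{\bT_\p}(M_\p)=\bT_\p$, which has no nontrivial idempotent. This proves the claim.

By Lemma \ref{lem:cont}, the valuation of $\varphi_x(t\{0,\infty\})$ is constant near $x_\theta$. Write $\dia N-1=wt^e$ with $w$ a unit of $\bT^0_\p$. The valuation of $x(w)$ is also constant near $x_\theta$. Only finitely many points have $x(\dia N)=1$, so $x(t)\ne0$ for $x\neq x_\theta$ close to $x_\theta$. For such $x$,
\[
-v(\varphi_x\{0,\infty\})=\tfrac1e\,v\big(x(\dia N)-1\big)+\text{constant}.
\]
This is positive when $x$ is close enough to $x_\theta$, and \eqref{eq:modcusp} completes the proof.
\end{proof}

\begin{coro}\label{cor:weights}
Let $\theta=\omega^{k_0}$, and let $k>2$ tend $p$-adically to $0$ through integers congruent to $k_0$ modulo $p-1$. Exactly $e$ of the cuspidal eigenforms $g$ of weight $k$ for $\bT^0$ tend to $x_\theta$. For every even $j$, once $v(k)$ is large enough, each of them satisfies
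\[
\mu(g,\omega^j)=\frac{v(N-1)+v(k)}e+c_j\qquad\text{and}\qquad\lambda(g,\omega^j)=\lambda_j .
\]
\end{coro}

\begin{proof}
The algebra $\bT^0$ is finite and free over $\Lambda$, and $x_\theta$ has multiplicity $e$ in its fiber. Choose a Hecke operator that separates $x_\theta$ from the other points of this fiber. By continuity of the roots of its characteristic polynomial, $e$ points of weight $k$ tend to $x_\theta$, counted with multiplicity. By the control theorem these points are classical, and the Hecke algebra in weight $k$ is reduced, so they are distinct. Now apply Theorem \ref{thm:main}(2), using $v(N^k-1)=v(N-1)+v(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
Take $\theta=\omega^{k_0}$. Here $\bT^0=\Lambda$ and $\zeta_{p,k_0}$ is a unit. By (PW1), the ideal $I$ has a generator $t$ with image $1-\dia N^{1/2}$. By (PW3), we can write $\cL(\omega^j)=P\cdot t\{0,\infty\}$ with $P\in\Lambda\lb u\rb$. The modular normalization in weight $k$ is then $(1-N^{k/2})P_k$, where $P_k$ is the specialization of $P$.

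The specialization $P_0$ at $x_\theta$ has invariants $\mu_j$ and $\lambda_j$, and $P_k\equiv P_0\pmod{p^{v(k)+1}}$. So $P_k$ has the same invariants when $v(k)\ge\mu_j$. This proves the theorem, and \eqref{eq:bound} is a case of \eqref{eq:bound2}.
\end{proof}

\subsection{Selmer groups}
Let $\cT$ be a Galois-stable lattice with an unramified quotient $\cT^-$ of rank one at $p$. Put $W=\cT(\omega^{-j})\otimes\Q_p/\Z_p$, and define $W^-$ in the same way. Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension, and let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $Np\infty$. We set
\[
\Sel(W)=\ker\big(H^1(\Q_\Sigma/\Q_\infty,W)\to H^1(\Q_{\infty,p},W^-)\big).
\]
This differs from Greenberg's Selmer group only by cofinitely generated $\Z_p$-modules, so it has the same corank and $\mu$-invariant; see \cite[\S2]{GV}.

We now choose lattices. By Theorem \ref{thm:dvr}, we may conjugate $\rho$ by a diagonal matrix so that $C_\p=\bT^0_\p$ and $B_\p=\p\bT^0_\p$. The entries of $\rho$ then lie in a finitely generated $\bT^0$-submodule of $\bT^0_\p$. So $\rho$ has a specialization $\rho_x$ at every $x$ close to $x_\theta$, and $\rho_x\to\rho_{x_\theta}$ uniformly as $x\to x_\theta$.

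The representation $\rho_{x_\theta}$ is lower triangular. After a further conjugation by a constant diagonal matrix it is integral, and then so is $\rho_x$ for $x$ close to $x_\theta$. Let $\cT_x$ be the resulting lattice, and $W_x$ the associated discrete module.

\begin{prop}\label{prop:cotorsion}
For even $j$, the group $\Sel(W_{x_\theta})$ is cotorsion.
\end{prop}

\begin{proof}
Put $\chi_1=\omega^{j+1}$, $\chi_2=\theta\chi_1^{-1}$ and $V=\rho_{x_\theta}\otimes\chi_1^{-1}\cyc$. There is an exact sequence
\[
0\to E(\chi_1^{-1})(1)\to V\to E(\chi_2)\to0,
\]
and the submodule maps isomorphically onto the local quotient $V^-$. The class of this extension is nonzero and is trivial at $p$, as in the proof of Theorem \ref{thm:dvr}. By Lemma \ref{lem:baker}(1), it is ramified at $N$. We claim that
\begin{equation}\label{eq:inj}
H^1(S[1/N],V)\to H^1(\Q_p,V^-)\quad\text{is injective}.
\end{equation}

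Locally at $N$, the representation $V$ is a non-split extension of $E$ by $E(1)$. The groups $H^1(\Q_N,E)$ and $H^1(\Q_N,E(1))$ are dual lines. So the connecting map $H^1(\Q_N,E)\to H^2(\Q_N,E(1))$ is injective. It follows that the image in $H^1(S[1/N],E(\chi_2))$ of any class for $V$ is locally trivial at $N$. By Lemma \ref{lem:baker}(2), this image is zero. Thus every class comes from $E(\chi_1^{-1})(1)$, and \eqref{eq:inj} follows from the other assertion of Lemma \ref{lem:baker}(2).

Over $\Q_\infty$ the characters $\chi_1^{-1}\cyc$ and $\omega^{-j}$ agree. So we may replace $W_{x_\theta}$ by the discrete module $W$ attached to $V$. Let $\Gamma=\Gal(\Q_\infty/\Q)$. If $\Sel(W)$ were not cotorsion, then $\Sel(W)^\Gamma$ would be infinite. Every element of it lifts to $H^1(S[1/N],W)$, since $\Gamma$ has cohomological dimension one. The kernel of $H^1(\Q_p,W^-)\to H^1(\Q_{\infty,p},W^-)$ is finite, since $H^0(\Q_p,V^-)=0$. Hence $H^1(S[1/N],W)\to H^1(\Q_p,W^-)$ would have infinite kernel, contradicting \eqref{eq:inj}.
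\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Extend scalars to the integers $\sO'$ of a finite extension of $E$ that contains the values of $x$. Let $\fX_x$ be the Pontryagin dual of $\Sel(W_x)$, localized at the height-one prime of $\sO'\lb\Gamma\rb$ above $p$. By Proposition \ref{prop:cotorsion}, there is an $m$, independent of $\sO'$, such that $p^{m-1}$ kills $\fX_{x_\theta}$.

For $x$ close to $x_\theta$ we have $W_x[p^m]\cong W_{x_\theta}[p^m]$, compatibly with the quotients at $p$. The Selmer group of $W_x[p^m]$ maps to $\Sel(W_x)[p^m]$ with finite kernel and cokernel, because the relevant global and local $H^0$ are cofinitely generated over $\Z_p$. Therefore $\fX_x/p^m\cong\fX_{x_\theta}/p^m$.

These are finitely generated modules over a discrete valuation ring, and the second quotient is killed by $p^{m-1}$. It follows that $\fX_x\cong\fX_{x_\theta}$. Thus $\Sel(W_x)$ is cotorsion, with the same $\mu$-invariant as $\Sel(W_{x_\theta})$.
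\end{proof}

\appendix

\section{The Eisenstein cocycle over $\Z[1/p]$}\label{app}

We prove Proposition \ref{prop:Theta}. The idea is that of Sharifi and Venkatesh \cite{SV}: a sum of symbols on a two-dimensional torus is essentially determined by its residues. We need the identities over $\Z[1/p]$, because $\tau$ depends on the fiber at $N$.

\subsection{Residues}
Write $\sH(Z)=H^2(Z,\Z_p(2))$.

\begin{lem}\label{lem:purity}
Let $Z$ be a regular integral scheme of finite type over $\Z[1/p]$, and let $U\subset Z$ be dense and open. Then $\sH(Z)\to\sH(U)$ is injective. A sum of symbols of units on $U$ lies in the image if its tame symbol is trivial along every prime divisor of $Z$.
\end{lem}

\begin{proof}
We use Gabber's absolute purity theorem \cite{Fuj}. Removing a closed subset of codimension at least two does not change $\sH(Z)$. So we may assume that $D=Z\setminus U$ is a regular divisor. The Gysin sequence is
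\[
H^0(D,\Z_p(1))\to\sH(Z)\to\sH(U)\to H^1(D,\Z_p(1)).
\]
The first term vanishes, since a finitely generated field has finitely many roots of unity. Up to sign, the last map takes a symbol to the Kummer class of its tame symbol.
\end{proof}

For a lattice $L\subset\Q^2$, let $G_L$ be the split torus over $S$ with characters $q^\lambda$, $\lambda\in L$. Let $\Omega_L\subset\sH(G_L)$ be the $\Z_p$-span of the symbols $\{q^\lambda,q^{\lambda'}\}$.

\begin{lem}\label{lem:torus}
A class in $\sH(G_L)$ that is invariant under inversion lies in $\Omega_L$. The same holds for a class in $\sH(G_L\times_SS_1)$ that is invariant under inversion and under $\Gal(S_1/S)$.
\end{lem}

\begin{proof}
The degree of $S_1/S$ is prime to $p$, so the second statement follows from the first. Cup products with the classes of the $q^\lambda$ give a decomposition
\[
\sH(G_L)=\sH(S)\oplus\big(H^1(S,\Z_p(1))\otimes L\big)\oplus\Omega_L .
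\]
Inversion acts by $-1$ on the middle summand. The first summand is $K_2(\Z[1/p])\otimes\Z_p$, by \cite{Tat}. It vanishes because $K_2(\Z[1/p])$ has order $2(p-1)$.
\end{proof}

\subsection{Construction}
Any two cusps are joined by a chain of cusps that are successively adjacent for $L$. Write a divisor $\delta=\sum n_\alpha(\alpha)$ of degree zero as a sum of divisors $(\beta)-(\alpha)$ with $\alpha,\beta$ adjacent. Let $\Theta_L(\delta)$ be the corresponding sum of the symbols
\[
\{\eps(q^{\lambda_\alpha}),\eps(q^{\lambda_\beta})\}.
\]
It is a class on a dense open subset of $G_L$, and it is invariant under inversion.

The function $\eps(q^{\lambda_\alpha})$ has a double zero along the prime divisor $D_\alpha=\{q^{\lambda_\alpha}=1\}$, and is a unit elsewhere. If $\lambda_\alpha,\lambda'$ is a basis of $L$, the restriction of $\eps(q^{\lambda'})$ to $D_\alpha$ does not depend on $\lambda'$. So, with a suitable sign convention, the tame symbol of $\Theta_L(\delta)$ along $D_\alpha$ is
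\begin{equation}\label{eq:tame}
\eps(q^{\lambda'})^{2n_\alpha},
\end{equation}
and its other tame symbols are trivial.

By Lemma \ref{lem:purity}, the class $\Theta_L(\delta)$ extends uniquely to the complement of the $D_\alpha$ with $n_\alpha\ne0$. By both lemmas, it is independent of the chosen chain modulo $\Omega_L$.

If $(\delta,L,\eta)$ is admissible, then $\eta$ is an $A_r$-valued point of this complement. We define
\[
\Theta(\delta,L,\eta)=\eta^*\Theta_L(\delta).
\]
This is well defined, because $\eta$ has cyclic image and so $\eta^*\Omega_L=0$. Additivity, compatibility with automorphisms of $A_r$, and properties (1) and (2) follow from the construction.

\subsection{Hecke relations}
An inclusion of lattices gives an isogeny of tori in the opposite direction. We pull classes back along these isogenies without comment. The isogenies are \'etale in characteristic zero, and the functions occurring in our symbols have no vertical zeros or poles. So all tame symbols can be read off from \eqref{eq:tame}. We omit the common exponent $2n_\alpha$.

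For (3), we claim that on $G_L$
\begin{equation}\label{eq:hecke}
\sum_{[L:L']=\ell}\Theta_{L'}(\delta)\equiv\ell\,\Theta_L(\delta)+\Theta_{\ell L}(\delta)\pmod{\Omega_L}.
\end{equation}
By the two lemmas, it suffices to compare tame symbols. Let $\lambda=\lambda_\alpha$, complete it to a basis $\lambda,\lambda'$ of $L$, and put $y=q^{\lambda'}$. Consider a component of $\{q^{\ell\lambda}=1\}$, on which $q^\lambda$ is an $\ell$-th root of unity $\xi$. The sublattices of index $\ell$ have the bases $(\ell\lambda,\lambda'+i\lambda)$ for $0\le i<\ell$, and $(\lambda,\ell\lambda')$.

If $\xi\ne1$, the left side of \eqref{eq:hecke} has tame symbol $\prod_i\eps(\xi^iy)=\eps(y^\ell)$. If $\xi=1$, it has tame symbol $\eps(y)^\ell\eps(y^\ell)$. In both cases this agrees with the right side. This proves \eqref{eq:hecke}, and pulling back by $\eta$ gives (3).

For (4), regard each character $\xi:L'/L\to\mu_p$ as a translation of $G_{L'}\times_SS_1$. We claim that
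\begin{equation}\label{eq:trace}
\sum_\xi\xi^*\Theta_{L'}(\delta)\equiv\Theta_L(\delta)\pmod{\Omega_{L'}}.
\end{equation}
Both sides are invariant under inversion and under $\Gal(S_1/S)$, so again it suffices to compare tame symbols. Let $\lambda$ generate $L'\cap\alpha$.

If $\lambda\notin L$, complete it to a basis of $L'$ by a vector $\lambda'\in L$. Then $p\lambda,\lambda'$ is a basis of $L$. Both sides have tame symbol $\eps(q^{\lambda'})$ along each of the $p$ components of $\{q^{p\lambda}=1\}$.

If $\lambda\in L$, complete it to any basis $\lambda,\lambda'$ of $L'$. Then $\lambda,p\lambda'$ is a basis of $L$. Along $\{q^\lambda=1\}$ the two tame symbols are $\prod_\xi\eps(\xi(\lambda')q^{\lambda'})$ and $\eps(q^{p\lambda'})$, which are equal.

This proves \eqref{eq:trace}. Pulling back by an extension of $\eta$ to $L'$ gives (4), and completes the proof of Proposition \ref{prop:Theta}. \qed

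\end{document}
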